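# List Decoding Analog Subspace Codes from $\sqrt n$ Errors

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study list decoding over the noisy analog operator channel, a problem raised by Soleymani and Mahdavifar. We give a randomized construction of $m$-dimensional subspace codes of any prescribed constant rate per dimension. The codes are list decodable from $t$ adversarial subspace errors, with lists of size $O(m+t)$, whenever $m+t$ is at most a constant times the square root of the block length. For every fixed $\epsilon>0$, the decoder runs in polynomial time if the noise amplitude is at most $(m+t)^{-\epsilon}$. If the noise amplitude is a small enough constant, it runs in time $\mathrm{poly}(n)\exp(O((m+t)^{\epsilon}))$. For lines, the only approach at positive rate previously known to us takes time exponential in $t$. The codewords are spanned by points on an intersection of random quadrics. We show how to find all points of this variety that lie near an arbitrary subspace, and we prove that the dependence of this search on the noise is essentially optimal.

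## I. Introduction

A receiver in a dense wireless network hears the intended transmitter together with many other nodes, all through unknown gains. What it can rely on is the subspace spanned by the received blocks. Soleymani and Mahdavifar [1] modeled this situation by the *analog operator channel*, a real and complex counterpart of the channel of Koetter and Kschischang [2]. An $m$-dimensional subspace is sent. The network erases $\rho$ of its dimensions and inserts $t$ error dimensions, and noise tilts the result.

Unique decoding is possible only when $\rho+t<m$. In particular, a single-antenna user, for whom $m=1$, cannot correct even one error. It was asked in [1, Remark 6 and Section VI] whether list decoding removes this limitation.

The difficulty is computational. The receiver holds a subspace $V$ and must find the codewords near it, among exponentially many. It can enumerate a net of the unit sphere of $V$ and apply an ordinary decoder to each point. This takes time $2^{O(t)}$, so it handles $t=O(\log n)$ errors in polynomial time. We know of no better method for lines at positive rate with non-negligible noise.

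In this paper, we raise the number of errors from $\log n$ to $\sqrt n$. Let $\eta$ be the noise amplitude and $d=m+t$. For each fixed rate we construct one code that is list decodable for all $d\le\sqrt n/80$ and all $\eta$ below a constant. The list size is $O(d)$, which is optimal for lines. The decoding time is
$$\mathrm{poly}(n)\cdot\exp\bigl(d^{\,O(1/\ln(1/\eta))}\cdot O(\ln 2d)\bigr).$$
This is polynomial when $\eta\le d^{-\epsilon}$, for any fixed $\epsilon>0$. When $\eta$ is a small constant, the exponent is an arbitrarily small power of $d$. The errors and the noise may depend on the code and on the transmitted codeword.

The construction places every basis vector $x$ of a codeword on about $n/2$ random quadrics. If $x$ is near $V$, then $xx^T$ is near a computable space of matrices, whose dimension is $O(d)$ rather than $d^2$. The main new step concerns an *arbitrary* space of matrices. We show that each rank-one matrix near such a space either can be found by a spectral method, or comes from a vector near one fixed, much smaller subspace. In the second case we recurse on that subspace.

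The codes are Monte Carlo rather than explicit, and the degree of the polynomial running time is large. Erasures are handled at constant rate only when their number is bounded.

Section II describes the decoding problem and earlier work. Section III proves the dichotomy for rank-one matrices. Section IV introduces the variety and the search for its points. Section V constructs the codes, and Section VI concludes. One probabilistic lemma is proved in the Appendix.

## II. Preliminaries

### A. Notation Convention

The field $\mathbb L$ is $\mathbb R$ or $\mathbb C$, and $G_{m,n}(\mathbb L)$ is the set of $m$-dimensional subspaces of $\mathbb L^n$. The rate of a code $\mathcal C\subseteq G_{m,n}(\mathbb L)$ is $\ln|\mathcal C|/n$.

Vectors are columns and matrices are bold. We write $\|\cdot\|$ for the Euclidean or Frobenius norm, $\|\cdot\|_2$ for the spectral norm, and $\preceq$ for the semidefinite order. The orthogonal projection onto $V$ is $\mathbf P_V$. For $V\subseteq\mathbb R^n$, we let $V\otimes V$ be the span of the matrices $xy^T$ with $x,y\in V$.

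Constants in $O(\cdot)$ are absolute unless a parameter is said to be fixed. Running times count real arithmetic operations, Gaussian samples and singular value decompositions. Two unit vectors $x,v$ are *$\theta$-close* if $\min(\|x-v\|,\|x+v\|)\le\theta$.

### B. List decoding over the noisy analog operator channel

In the model of [1, Definition 5], the input $U$ is first replaced by $V_1=U'\oplus E$, where $U'$ has codimension $\rho$ in $U$. Then $V_1$ is replaced by a subspace $V_2$ of the same dimension with $\|\mathbf P_{V_1}-\mathbf P_{V_2}\|^2\le\Delta$. The output is $V=V_2\oplus F$.

We put $t=\dim E+\dim F$ and $\eta=\sqrt{\Delta/2}$, so that $\dim V=m-\rho+t$. Since
$$\|\mathbf P_{V_1}-\mathbf P_{V_2}\|^2=2\|(\mathbf I-\mathbf P_{V_2})\mathbf P_{V_1}\|^2,$$
every unit vector of $U'$ is within distance $\eta$ of $V$. We use nothing else about the channel.

**Definition 1.** A subspace $U$ is *$(\rho,\eta)$-consistent* with $V$ if $U$ has a subspace of codimension $\rho$ whose unit vectors are all within distance $\eta$ of $V$. A *$(\rho,d,\eta)$-list decoder* receives any $V$ with $\dim V\le d$. It returns a list containing every codeword that is $(\rho,\eta)$-consistent with $V$.

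**Remark 1.** Two limits apply to any code of lines. First, $V$ may be spanned by $d$ codewords, so the list size is at least $d$. Second, the unit sphere is covered by $(3/\eta)^{2n}$ balls of radius $\eta$, so a code with subexponential lists has rate $O(\ln(3/\eta))$.

### C. Related prior work

Over finite fields, Mahdavifar and Vardy [3] list decode subspace codes from any number of errors, at a rate that tends to zero as $t/m$ grows. Guruswami, Wang and Xing [4] obtain optimal redundancy for bounded $t/m$, with lists that grow exponentially in this ratio. For $m=1$ the problem is that of subspace-evasive sets. Dvir and Lovett [5] construct these from varieties, with intersections of size exponential in $t$. These arguments use exact linear algebra and do not cover analog noise. In the analog setting, Riasat and Mahdavifar [6] decode the character-polynomial codes of [1] from errors in the Hamming metric, which is a different error model.

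Replacing a quadratic system by a linear system in $xx^T$ is the classical method of linearization; see, e.g., [7]. Johnston, Lovitz and Vijayaraghavan [8] use it to intersect a variety with a *generic* subspace. Barak, Kothari and Steurer [9] find one approximately rank-one element in an arbitrary space of $d\times d$ matrices that contains a rank-one matrix, in time $\exp(\tilde O(\sqrt d))$. For a vector planted in a *random* subspace, spectral methods work up to dimension about $\sqrt n$, and low-degree lower bounds indicate a barrier there [10], [11]. Lattice reduction passes this barrier when the noise is exponentially small [12]. In our problem the variety is generic, the subspace is adversarial, and all solutions are required.

We borrow three techniques. The iteration in Lemma 1 is a regularized form of operator scaling [13], and the alternative between balancing and finding a small subspace is in the spirit of Hardt and Moitra [14]. Contraction with a Gaussian vector, analyzed by matrix concentration, is used for tensor decomposition by Ma, Shi and Steurer [15]. Pruning a list with hashes of message prefixes follows Guruswami and Xing [16].

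## III. Rank-One Matrices Near a Linear Space

Throughout this section, $K$ is any $k$-dimensional space of real $d\times d$ matrices, and $D\ge1$ and $\delta>0$ are parameters. Fix an orthonormal basis $\mathbf Z_1,\dots,\mathbf Z_k$ of $K$ and write $\mathbf Z(z)=\sum_a z_a\mathbf Z_a$.

We first rescale the rows of the matrices in $K$ so that no direction carries too much of their total weight. For a symmetric matrix $\mathbf S\succeq\mathbf I$, define the $k\times k$ matrix $\mathbf\Gamma=\mathbf\Gamma(\mathbf S)$ by
$$z^T\mathbf\Gamma z=\delta^2\|z\|^2+\|\mathbf S^{-1/2}\mathbf Z(z)\|^2. \tag{1}$$
Put $\mathbf W(y)=\mathbf S^{-1/2}\mathbf Z(\mathbf\Gamma^{-1/2}y)$, and let $\mathbf W_c=\mathbf W(e_c)$ for the standard basis vectors $e_c$. By (1),
$$\|\mathbf W(y)\|\le\|y\|. \tag{2}$$

**Lemma 1.** *In time polynomial in $d$ and $\ln(1+1/\delta)$, one can compute $\mathbf S\succeq\mathbf I$ such that $\sum_c\mathbf W_c\mathbf W_c^T\preceq2D\,\mathbf I$, and such that at most $2k/D$ eigenvalues of $\mathbf S$ are at least $2$.*

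*Proof.* Define
$$\Phi(\mathbf S)=\mathbf I+\frac1D\sum_{a,b}\bigl(\mathbf\Gamma(\mathbf S)^{-1}\bigr)_{ab}\,\mathbf Z_a\mathbf Z_b^T.$$
The map $\mathbf A\mapsto\sum_{a,b}A_{ab}\mathbf Z_a\mathbf Z_b^T$ preserves the semidefinite order, and inversion reverses it. Since $\Phi$ involves two inversions, it is monotone. Since $\mathbf\Gamma\succeq\delta^2\mathbf I$, we also have $\mathbf I\preceq\Phi(\mathbf S)\preceq(1+k/\delta^2)\mathbf I$.

Hence the sequence $\mathbf I,\Phi(\mathbf I),\Phi(\Phi(\mathbf I)),\dots$ is increasing and bounded. Stop at the first term $\mathbf S$ with $\Phi(\mathbf S)\preceq2\mathbf S$. Each earlier step at least doubles the determinant, so there are at most $d\log_2(1+k/\delta^2)$ such steps.

By definition,
$$\sum_c\mathbf W_c\mathbf W_c^T=D\,\mathbf S^{-1/2}\bigl(\Phi(\mathbf S)-\mathbf I\bigr)\mathbf S^{-1/2}.$$
As $\mathbf S\preceq\Phi(\mathbf S)\preceq2\mathbf S$, this gives
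$$D(\mathbf I-\mathbf S^{-1})\preceq\sum_c\mathbf W_c\mathbf W_c^T\preceq2D\,\mathbf I.$$
The middle term has trace at most $k$ by (2). Each eigenvalue of $\mathbf S$ that is at least $2$ contributes at least $D/2$ to the trace on the left, which proves the last claim. ∎

We need the following concentration inequality.

**Theorem 2** (Tropp [17, Theorem 1.5])**.** *Let $\mathbf M_i$ be $d\times k$ matrices with $\|\sum_i\mathbf M_i\mathbf M_i^T\|_2\le\sigma^2$ and $\|\sum_i\mathbf M_i^T\mathbf M_i\|_2\le\sigma^2$. If the $\xi_i$ are independent standard normal variables, then*
$$\Pr\Bigl[\bigl\|\textstyle\sum_i\xi_i\mathbf M_i\bigr\|_2\ge s\Bigr]\le(d+k)e^{-s^2/(2\sigma^2)}.$$

The next theorem is the basic step of the decoder.

**Theorem 3.** *Given $K$, $D$ and $\delta$, one can compute a subspace $V'\subseteq\mathbb R^d$ with $\dim V'\le2k/D$, and sample a random unit vector $v$, in time polynomial in $d$ and $\ln(1+1/\delta)$, with the following property. For every $0<\epsilon\le1$ and every unit vector $u$ with $\operatorname{dist}(uu^T,K)\le\delta$, at least one of the following holds:*

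1. $\operatorname{dist}(u,V')\le36\delta/\epsilon$;
2. $\Pr[\langle u,v\rangle^2\ge1-\epsilon]\ge\tfrac12(2d)^{-2048D/\epsilon^2}$.

*Proof.* If $k=0$, the hypothesis forces $\delta\ge1$, and the first alternative holds with $V'=\{0\}$. Assume $k\ge1$.

Take $\mathbf S$ from Lemma 1, and let $V'$ be spanned by its eigenvectors with eigenvalue at least $2$. For $g\in\mathbb R^d$, let $\mathbf M(g)$ be the $d\times k$ matrix with $\mathbf M(g)y=\mathbf W(y)g$. To sample $v$:

- draw a standard Gaussian vector $g$;
- let $y_*$ be a top unit right singular vector of $\mathbf M(g)$;
- let $v$ be a top unit right singular vector of $\mathbf W(y_*)$.

Suppose that the first alternative fails for $u$, and put $b=\mathbf S^{-1/2}u$. Then
$$\|b\|\ge\operatorname{dist}(u,V')/\sqrt2>24\delta/\epsilon.$$
Let $\mathbf Z(z)$ be the projection of $uu^T$ onto $K$, so $\|z\|\le1$, and put $y=\mathbf\Gamma^{1/2}z$. Since $\mathbf S\succeq\mathbf I$, the matrix $\mathbf W(y)=\mathbf S^{-1/2}\mathbf Z(z)$ is within $\delta$ of $bu^T$. Thus $\|\mathbf W(y)u\|\ge\|b\|-\delta$, while (1) gives $\|y\|\le\|b\|+2\delta$. It follows that
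$$\|\mathbf M(u)\|_2\ge1-3\delta/\|b\|\ge1-\epsilon/8. \tag{3}$$

Write $g=\gamma u+\xi$, where $\gamma$ is standard normal and $\xi$ is an independent standard Gaussian vector in $u^\perp$. For any orthonormal basis $(f_i)$ of $\mathbb R^d$, (2) and Lemma 1 give
$$\sum_i\mathbf M(f_i)^T\mathbf M(f_i)\preceq\mathbf I,\qquad \sum_i\mathbf M(f_i)\mathbf M(f_i)^T=\sum_c\mathbf W_c\mathbf W_c^T\preceq2D\,\mathbf I.$$
Put $s^2=8D\ln(2d)$. Since $d+k\le2d^2$, Theorem 2 shows that $\|\mathbf M(\xi)\|_2\le s$ with probability at least $1/2$.

For $\tau\ge3$ we have $\Pr[|\gamma|\ge\tau]\ge e^{-\tau^2}$. So, independently of $\xi$, the event $|\gamma|\ge16s/\epsilon$ has probability at least $(2d)^{-2048D/\epsilon^2}$.

Suppose that both events occur. Then
$$|\gamma|\,\|\mathbf M(u)y_*\|+s\ \ge\ \|\mathbf M(g)\|_2\ \ge\ |\gamma|\,\|\mathbf M(u)\|_2-s.$$
Together with (3), this gives $\|\mathbf W(y_*)u\|\ge1-\epsilon/4$. The positive semidefinite matrix $\mathbf A=\mathbf W(y_*)^T\mathbf W(y_*)$ therefore satisfies $u^T\mathbf Au\ge1-\epsilon/2$, and its trace is at most $1$ by (2). So its largest eigenvalue lies in $[1-\epsilon/2,1]$ and all others are at most $\epsilon/2$. Hence $\langle u,v\rangle^2\ge u^T\mathbf Au-\epsilon/2\ge1-\epsilon$. ∎

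**Remark 2.** The parameter $D$ controls both the reduction in dimension and the sampling cost. The factor $36/\epsilon$ by which the error grows does not depend on $D$. This is what allows the recursion in the next section to tolerate substantial noise.

## IV. A Variety That Evades Small Subspaces

### A. The variety

Let $n\ge40$, $p=\lfloor n/2\rfloor$ and $n'=n-p-1$. Write $x\in\mathbb R^n$ as $(x_0,x_a,x_b)\in\mathbb R\times\mathbb R^{n'}\times\mathbb R^p$. Let $\mathcal G:\mathbb R^{n\times n}\to\mathbb R^p$ be a linear map whose $p\times n^2$ matrix has independent $\mathcal N(0,1/p)$ entries.

**Definition 2.** Let $\mathcal Q:\mathbb R^{n\times n}\to\mathbb R^p$ be the linear map determined by
$$\mathcal Q(xy^T)=\mathcal G(xy^T)-360\,y_0\,x_b.$$
We set $\mathcal X=\{x\in\mathbb R^n:\|x\|=1,\ \mathcal Q(xx^T)=0\}$.

The deterministic term makes it easy to produce points of $\mathcal X$. The random term provides the following properties, which are proved in the Appendix.

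**Lemma 4.** *With probability at least $1-e^{-n}$, both of the following hold.*

*(a) $\|\mathcal G(xy^T)\|\le18\|x\|\|y\|$ for all $x,y\in\mathbb R^n$. In particular, $\|\mathcal Q(xy^T)\|\le400\|x\|\|y\|$.*

*(b) For every $V\subseteq\mathbb R^n$ with $1\le\dim V\le\sqrt n/40$, the restriction of $\mathcal Q$ to $V\otimes V$ has fewer than $2000\dim V$ singular values below $1/4$.*

From now on we assume (a) and (b).

**Lemma 5.** *For each $a\in\mathbb R^{n'}$ with $\|a\|\le1$, there is a unique $b$ with $\|b\|\le1$ such that $\phi(a)=(1,a,b)$ satisfies $\mathcal Q(\phi(a)\phi(a)^T)=0$. Moreover:*

*(a) $\phi(a)$ can be computed to accuracy $2^{-j}$ in time $\mathrm{poly}(n,j)$.*

*(b) $\phi$ extends holomorphically to the complex ball $\|a\|<2$, on which $\|\phi\|\le\sqrt6$.*

*(c) If $v$ is $\theta$-close to $\bar\phi(a)=\phi(a)/\|\phi(a)\|$ and $\theta\le1/16$, then $\|v_a/v_0-a\|\le4\theta$.*

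*Proof.* The condition on $b$ says that it is a fixed point of the map $b\mapsto\mathcal G(xx^T)/360$, where $x=(1,a,b)$.

Splitting into real and imaginary parts gives $\|\mathcal G(xy^T)\|\le36\|x\|\|y\|$ for complex $x,y$. If $\|a\|\le2$ and $\|b\|\le1$, then $\|x\|^2\le6$. So the map sends the complex unit ball into itself, with Lipschitz constant at most $72\sqrt6/360<1/2$. Its iterates from $b=0$ are real polynomials in $a$, and they converge uniformly and geometrically. This proves existence, uniqueness, (a) and (b).

For (c), let $x=\bar\phi(a)$, so that $x_a=x_0a$ and $x_0\ge1/\sqrt3$. Choose the sign of $v$ so that $\|v-x\|\le\theta$. Then $\|v_a-v_0a\|\le2\theta$ and $v_0\ge1/2$. ∎

### B. Finding the points near a subspace

**Theorem 6.** *Let $0<\theta\le1/16$, $0<\eta\le\theta^{32}$ and $1\le d\le\sqrt n/40$. There is a randomized algorithm that receives any $V\subseteq\mathbb R^n$ with $\dim V\le d$ and returns a list of unit vectors. Each $x\in\mathcal X$ with $\operatorname{dist}(x,V)\le\eta$ is $\theta$-close to a listed vector with probability at least $1-e^{-2n}$. The running time is*
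$$\mathrm{poly}\bigl(n,\ln(1/\eta)\bigr)\cdot(2d)^{O(\theta^{-4}d^{\,\nu})},\qquad \nu=\frac{16\ln(1/\theta)}{\ln(1/\eta)}.$$

*Proof.* Put
$$\epsilon=\theta^2/4,\qquad B=\theta^{-8},\qquad J=\Bigl\lfloor\frac{\ln(1/\eta)}{\ln B}\Bigr\rfloor-1,\qquad D=8000\,d^{1/J},\qquad \eta_j=B^j\eta.$$
Then $1/J\le\nu$, $\ B\ge3\cdot10^5/\epsilon$, and $\eta_j\le\epsilon$ for $j\le J$.

Start with $V_0=V$. For $j<J$, if $V_j=\{0\}$, set $V_{j+1}=\{0\}$. Otherwise, let $K_j\subseteq V_j\otimes V_j$ be spanned by the right singular vectors of $\mathcal Q|_{V_j\otimes V_j}$ with singular value below $1/4$. In orthonormal coordinates on $V_j$, apply Theorem 3 to $K_j$ with parameters $D$ and $\delta_j=6400\eta_j$. Let $V_{j+1}\subseteq V_j$ be the resulting subspace. Add $\lceil4n(2d)^{2048D/\epsilon^2}\rceil$ independent samples of $v$ to the list. The total time is as stated.

By Lemma 4(b),
$$\dim V_{j+1}\le\frac{4000\dim V_j}{D}=\frac{\dim V_j}{2d^{1/J}}.$$
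Hence $V_J=\{0\}$.

Now fix $x\in\mathcal X$ with $\operatorname{dist}(x,V_0)\le\eta_0$. Since $\operatorname{dist}(x,V_J)=1>\eta_J$, there is an index $j<J$ with
$$\operatorname{dist}(x,V_j)\le\eta_j,\qquad\operatorname{dist}(x,V_{j+1})>\eta_{j+1}. \tag{4}$$
This index does not depend on the samples. Let $u$ be the normalized projection of $x$ onto $V_j$, so $\|u-x\|\le2\eta_j$. By Lemma 4(a),
$$\|\mathcal Q(uu^T)\|=\|\mathcal Q(uu^T-xx^T)\|\le800\|u-x\|\le1600\eta_j.$$
By the definition of $K_j$, it follows that $\operatorname{dist}(uu^T,K_j)\le4\cdot1600\eta_j=\delta_j$.

The first alternative of Theorem 3 would give
$$\operatorname{dist}(x,V_{j+1})\le2\eta_j+36\delta_j/\epsilon\le B\eta_j,$$
contrary to (4). So the second alternative holds. With probability at least $1-e^{-2n}$, some sample has $\langle u,v\rangle^2\ge1-\epsilon$. Up to sign, this $v$ is within $\sqrt{2\epsilon}+2\eta_j\le\theta$ of $x$. ∎

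### C. Optimality of the dependence on the noise

For fixed $\theta$, Theorem 6 produces a list of size $\mathrm{poly}(n,\ln(1/\eta))\exp(O(d^{\,O(1/\ln(1/\eta))}\ln2d))$. No algorithm for this task can improve the form of the exponent, because the answer itself can be that large.

**Theorem 7.** *Let $0<\eta<1$, $1\le d\le n'$, $J=\lceil\log_2(3/\eta)\rceil$ and $s=\lfloor d^{1/J}\rfloor-1$. There is a subspace $V$ with $\dim V\le d$, and there are $2^s$ points of $\mathcal X$ within distance $\eta$ of $V$, such that no unit vector is $(1/20)$-close to two of these points.*

*Proof.* Expand $\phi=\sum_j\phi_j$ into homogeneous polynomials. By Lemma 5(b) and Cauchy's estimate, $\|\phi_j(a)\|\le\sqrt6\cdot2^{-j}$ for $\|a\|\le1$. So $\psi=\sum_{j\le J}\phi_j$ is within $\eta$ of $\phi$ on the unit ball.

Fix an $s$-dimensional subspace $A\subseteq\mathbb R^{n'}$, and let $V$ be the span of $\psi(A)$. Then $\dim V\le\binom{s+J}{J}\le(s+1)^J\le d$. Since $\|\phi(a)\|\ge1$, each point $\bar\phi(a)$ with $a$ in the unit ball of $A$ is within $\eta$ of $V$. By volume, that ball contains $2^s$ points at mutual distance at least $1/2$. Lemma 5(c) completes the proof. ∎

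## V. Constructions of List-Decodable Analog Subspace Codes

### A. The code

Fix $R\ge1$. Let $n$ be sufficiently large in terms of $R$, let $m\le\sqrt n/80$, and put $\kappa=\lceil4Rn\rceil$. Besides $\mathcal X$, the code has two ingredients.

The first is an ordinary Euclidean code. Take an explicit binary code of length $n'$ and rate $\Omega(1)$ that is encodable, and decodable from a constant fraction $\alpha$ of errors, in polynomial time [18]. Encode a string $\sigma\in\{0,1\}^{\kappa+n}$ with $q=O(R)$ such codewords. Read the $q$ bits in each position as an integer, and divide by $2^q\sqrt{n'}$. This gives a vector $a(\sigma)$ in the unit ball of $\mathbb R^{n'}$.

A perturbation of norm at most $\sqrt\alpha\,2^{-q-2}$ causes at most $\alpha n'$ rounding errors, and so it can be corrected. Put $\theta=\sqrt\alpha\,2^{-q-4}$, so that $\ln(1/\theta)=O(R)$, and put $x(\sigma)=\bar\phi(a(\sigma))$. By Lemma 5(c),
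$$\sigma\text{ is computable in polynomial time from any }v\text{ that is }\theta\text{-close to }x(\sigma). \tag{5}$$
In particular, distinct points $x(\sigma)$ are more than $\theta$ apart.

The second ingredient is a random function $h$, from binary strings of length at most $m\kappa$ to $\{0,1\}^n$, whose values are uniform and $n$-wise independent. It can be obtained from a random polynomial of degree less than $n$ over a binary field with elements of $O(m\kappa)$ bits.

**Definition 3.** For a message $w=(w_1,\dots,w_m)$ with $w_i\in\{0,1\}^\kappa$, let $\sigma_i=(w_i,h(w_1,\dots,w_i))$. The codeword of $w$ is
$$U_w=\operatorname{span}_{\mathbb L}\bigl\{(e_i,\phi(a(\sigma_i))):1\le i\le m\bigr\}\subseteq\mathbb L^m\times\mathbb L^n.$$
The code $\mathcal C$ is the set of all $U_w$.

The first $m$ coordinates ensure that $\dim U_w=m$ and that $U_w$ determines $w$. Hence $|\mathcal C|=2^{m\kappa}$, and the rate is at least $Rm$.

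### B. The list size

For $V\subseteq\mathbb R^n$, let $\Sigma(V,r)=\{\sigma:\operatorname{dist}(x(\sigma),V)\le r\}$. If $\sigma$ ranges over $\Sigma(V,\theta/4)$, the projections of the points $x(\sigma)$ onto $V$ are $\theta/2$-separated points of the unit ball. Therefore
$$|\Sigma(V,\theta/4)|\le(5/\theta)^{\dim V}. \tag{6}$$
Call a nonempty prefix $(w_1,\dots,w_i)$ *live* for $V$ if $\sigma_1,\dots,\sigma_i$ all belong to $\Sigma(V,\theta/8)$.

**Lemma 8.** *With probability at least $1-2^{-n}$ over $h$, every $V\subseteq\mathbb R^n$ of dimension $d$, with $1\le d\le\sqrt n/40$, has $O(Rd)$ live prefixes.*

*Proof.* Fix $d$ and put $s=\lceil2d(\log_2(24/\theta)+2)\rceil=O(Rd)$.

The $n\times d$ matrices with orthonormal columns have a $\theta/8$-net, in the spectral norm, of size at most $(24/\theta)^{dn}$. So each $V$ has an associated $V^*$ from a fixed family of this size, with $\Sigma(V,\theta/8)\subseteq\Sigma(V^*,\theta/4)$.

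If $V$ has at least $s$ live prefixes, then it has a set of exactly $s$ that is closed under taking nonempty prefixes. Such a set, together with its hash values, can be described in $s$ steps. Each step names a parent, which is the empty prefix or an earlier one, and an element of $\Sigma(V^*,\theta/4)$.

For large $n$ we have $s\le n$ and $s(5/\theta)^d\le2^{n/2}$. By (6), there are then at most $2^{ns/2}$ descriptions for each $V^*$. Each one prescribes $h$ at $s$ distinct inputs, so it is realized with probability $2^{-ns}$. The failure probability for this $d$ is at most
$$(24/\theta)^{dn}\,2^{-ns/2}\le2^{-2nd}.$$
Summing over $d$ completes the proof. ∎

### C. The decoder

We can now state the main result.

**Theorem 9.** *There is an absolute constant $C$ for which the following holds. Let $R\ge1$, let $n$ be sufficiently large in terms of $R$, and let $1\le m\le\sqrt n/80$. The code $\mathcal C\subseteq G_{m,n+m}(\mathbb L)$ of Definition 3 is sampled in polynomial time and has rate at least $Rm$.*

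*With probability at least $1-2^{1-n}$ over its choice, $\mathcal C$ is encodable in polynomial time and has a randomized $(0,d,\eta)$-list decoder for all*
$$m\le d\le\sqrt n/80\qquad\text{and}\qquad0<\eta\le e^{-CR}.$$
*On every input, the decoder returns at most $CRd$ codewords and fails with probability at most $2^{-n}$. Its running time is*
$$\mathrm{poly}\bigl(n,\ln(1/\eta)\bigr)\cdot\exp\Bigl(e^{CR}\,d^{\,CR/\ln(1/\eta)}\ln(2d)\Bigr). \tag{7}$$

*Proof.* Assume the conclusions of Lemmas 4 and 8. Encoding is polynomial by Lemma 5(a). Choose $C$ so large that $2e^{-CR}\le\theta^{32}$.

Given $V$, let $V_{\mathbb R}\subseteq\mathbb R^n$ consist of the real parts of the last $n$ coordinates of the vectors in $V$. Then $\dim V_{\mathbb R}\le2d$. The decoder proceeds as follows.

1. Run Theorem 6 on $V_{\mathbb R}$, with accuracy $\theta$ and noise $2\eta$.
2. Apply (5) to each listed vector. Keep those resulting strings that belong to $\Sigma(V_{\mathbb R},\theta/8)$, and call this set $\hat\Sigma$.
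3. Starting from the empty prefix, extend each surviving prefix $(w_1,\dots,w_{i-1})$ by every $w_i$ for which $(w_i,h(w_1,\dots,w_i))\in\hat\Sigma$.
4. Return the codewords of the surviving messages of length $m$.

Suppose that $U_w$ is $(0,\eta)$-consistent with $V$. Each spanning vector $(e_i,\phi(a(\sigma_i)))$ has norm at most $2$, so it is within $2\eta$ of $V$. Since $\phi(a(\sigma_i))$ is real and has norm at least $1$, we get $\sigma_i\in\Sigma(V_{\mathbb R},2\eta)$ for all $i$.

By (6), this set has at most $(5/\theta)^{2d}$ elements. Theorem 6 and a union bound show that it is contained in $\hat\Sigma$ with probability at least $1-2^{-n}$. In that event, every consistent codeword is returned.

All prefixes kept in Step 3 are live, so Lemma 8 bounds their number, and the list size, by $O(Rd)$. The time is that of Theorem 6 multiplied by a polynomial in $n$. Since $\ln(1/\theta)=O(R)$, it is at most (7) for large enough $C$. ∎

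**Remark 3.** On the channel of Section II-B with no erasures, $d=m+t$. Fix $R$ and $0<\epsilon\le1$, and suppose $\eta\le e^{-CR}$. Two cases of (7) deserve mention.

- If $\eta\le d^{-\epsilon}$, the last factor is $(2d)^{O(1)}$. The code then corrects $\Omega(\sqrt n)$ errors in polynomial time, provided that $m\le\sqrt n/160$.
- If $\eta=e^{-CR/\epsilon}$, which is a constant, the last factor is $\exp(O(d^\epsilon\ln2d))$. This is subexponential for all admissible $d$, and polynomial for $d\le(\ln n)^{1/(2\epsilon)}$.

In the second case $R=\epsilon\ln(1/\eta)/C$. So for lines, both the rate and the list size are within constant factors of the limits in Remark 1.

**Remark 4.** Theorem 9 also gives a multiple-access scheme. Suppose that up to $\sqrt n/80$ single-antenna users share the code with $m=1$, and that the receiver observes their joint span up to noise $\eta$. Then all their messages appear in the list. The users need no pilots of their own, and their messages need not be independent.

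### D. Erasures

A bounded number of erasures costs only a constant factor in the rate.

**Corollary 10.** *Let $\mathcal C$ be as in Theorem 9, let $\rho\ge0$, and put*
$$\mathcal C_\rho=\{\mathbb L^{\rho+1}\otimes U:U\in\mathcal C\}.$$
*This code has dimension $(\rho+1)m$ and rate at least $Rm/(\rho+1)$. Any $(0,(\rho+1)d,\eta)$-list decoder for $\mathcal C$ yields a $(\rho,d,\eta)$-list decoder for $\mathcal C_\rho$, with the same list size and polynomial overhead.*

*Proof.* View the ambient space as $\rho+1$ blocks of length $n+m$. Given $V$, let $V^+\subseteq\mathbb L^{n+m}$ be the sum of its projections onto the blocks. Then $\dim V^+\le(\rho+1)d$.

Suppose that $\mathbb L^{\rho+1}\otimes U$ is $(\rho,\eta)$-consistent with $V$, and let $x\in U$ be a unit vector. The space $\mathbb L^{\rho+1}\otimes x$ has dimension $\rho+1$, so it meets the surviving subspace in a unit vector $f\otimes x$. Combining the blocks with the coefficients $\bar f_i$ is a contraction. It maps $f\otimes x$ to $x$, and it maps $V$ into $V^+$. Hence $\operatorname{dist}(x,V^+)\le\eta$, and $U$ is $(0,\eta)$-consistent with $V^+$. ∎

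## VI. Conclusion and Future Work

We have shown that list decoding lets analog subspace codes of constant rate withstand $\Omega(\sqrt n)$ adversarial errors, even when the codewords are lines. The decoder is polynomial as soon as the noise decays like any power of the number of errors, and it is subexponential at constant noise. Its main component, Theorem 3, applies to every linear space of matrices.

Several questions remain. The first is whether polynomial time is possible at constant noise with $n^{\Omega(1)}$ errors. Theorem 7 rules this out for any decoder that lists all nearby points of $\mathcal X$, but not for other decoders or other codes. The second is whether $\sqrt n$ can be passed without exponentially small noise. Our method stops where the $d^2$ unknowns of the linearized system outnumber its equations. The same threshold occurs for random subspaces [11], but we do not prove a lower bound. Finally, an explicit map with the properties in Lemma 4 would give explicit codes of lines with the same decoding time, although with larger lists.

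## Appendix

We use two standard facts. First, for $0<\zeta\le1$, any subset of the unit ball of an $N$-dimensional normed space contains a $\zeta$-net of size at most $(3/\zeta)^N$. Second, an $L$-Lipschitz function of a standard Gaussian vector exceeds its mean by $\tau$ with probability at most $e^{-\tau^2/(2L^2)}$ [19, Theorem 5.6].

*Proof of Lemma 4.* Let $\mathbf G$ and $\mathbf Q$ be the $p\times n^2$ matrices of $\mathcal G$ and $\mathcal Q$. Note that $p\ge n/3$ and $\|\mathbf Q-\mathbf G\|_2=360$.

For integers $d,r\ge1$, consider triples $\mathbf O_1,\mathbf O_2\in\mathbb R^{n\times d}$ and $\mathbf Y\in\mathbb R^{d^2\times r}$, normed by the largest of their three spectral norms. They form a space of dimension $N=2nd+rd^2$. Put
$$\mathbf B=(\mathbf O_1\otimes\mathbf O_2)\mathbf Y.$$

For a fixed triple in the unit ball, $\|\mathbf G\mathbf B\|$ has mean at most $\sqrt r$, and it is $p^{-1/2}$-Lipschitz in the underlying standard Gaussians. Take a $1/6$-net of the unit ball, of size at most $e^{3N}$. Since $\mathbf B$ is trilinear, the supremum of $\|\mathbf G\mathbf B\|$ over the ball is at most twice its maximum over the net. Therefore
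$$\Pr\bigl[\sup\|\mathbf G\mathbf B\|>2(\sqrt r+\tau)\bigr]\le e^{3N-p\tau^2/2}. \tag{8}$$
With $d=r=1$ and $\tau=8$, this proves (a), except with probability $e^{-2n}$.

For (b), fix $d\le\sqrt n/40$ and put $r=2000d$. We may assume $r\le d^2$, since otherwise there is nothing to prove. Then $N\le nr/600$. By (8) with $\tau=\sqrt r$, except with probability $e^{-nr/7}$, we have
$$\|\mathbf Q\mathbf B\|\le364\sqrt r\quad\text{on the unit ball.} \tag{9}$$

Now consider triples in which all three matrices have orthonormal columns. Then so does $\mathbf B$, and $\mathbf Q\mathbf B$ has $pr$ independent Gaussian entries of variance $1/p$. Its density is at most $(p/2\pi)^{pr/2}$. A ball of radius $\sqrt r/2$ in $\mathbb R^{pr}$ has volume at most $(\pi e/(2p))^{pr/2}$. Hence
$$\Pr\bigl[\|\mathbf Q\mathbf B\|\le\sqrt r/2\bigr]\le(e/4)^{pr/2}\le e^{-pr/6}.$$

Take a $\zeta$-net of these triples with $\zeta=1/7280$. It has at most $e^{10N}$ elements. Except with probability $e^{10N-pr/6}\le e^{-nr/30}$, every point of the net has $\|\mathbf Q\mathbf B\|>\sqrt r/2$. By trilinearity and (9), every triple with orthonormal columns then satisfies
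$$\|\mathbf Q\mathbf B\|>\bigl(\tfrac12-3\cdot364\,\zeta\bigr)\sqrt r>\tfrac14\sqrt r.$$

Suppose that $\dim V=d$ and that $\mathcal Q|_{V\otimes V}$ has $r$ singular values below $1/4$. Let $\mathbf O_1=\mathbf O_2$ be an orthonormal basis of $V$, and let $\mathbf Y$ hold the corresponding right singular vectors. Then $\|\mathbf Q\mathbf B\|<\sqrt r/4$, which is a contradiction.

Summing the failure probabilities over $d$, and adding that of (a), gives a total of less than $e^{-n}$. ∎
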